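# Minimizing the loss that tunable planar couplers add to superconducting 3D microwave cavities using a three-mode bridge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an interface between a 3D microwave cavity and a planar circuit, and prove that it adds asymptotically the least loss compatible with a given release time and efficiency. The minimum is taken over all passive linear networks and all control waveforms, at fixed loss and tuning range of the tunable elements. We find it exactly in the limit of large tuning range. One Wheatstone bridge attains it with baseband control, by using its quadrupole mode to keep the stored field off the chip. Its advantage over any coupler with a single fixed-linewidth buffer grows without bound as the release error decreases. For illustrative element parameters that reproduce the interface of Zhao *et al.*, the added loss falls from 1.28 kHz to below 27 Hz at the same 99% release time, and no network in the class can go below 17.9 Hz. The predicted self-Kerr falls by a factor of about 2000. All results are analytical and hold within coupled-mode theory.

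---

A cavity in a modular quantum network has to keep its state until it is asked for, and then emit it quickly. The tunable circuit that allows the emission is much lossier than the cavity, so it also shortens the storage time. Zhao *et al.* [1] coupled a 3D cavity to a planar tunable inductor bridge and measured a 1.96 MHz release rate, 1.28 kHz of added loss, and a self-Kerr of 0.04 Hz/photon. Other interfaces use a variable inductance [2], a tunable buffer resonator [3], or parametric conversion [4]. Recent bridges have simplified the biasing and isolated qubit readout [5]. The conflict between control and storage has been quantified for particular architectures [6], and emission waveforms have been optimized for given resonator systems [7]. Limits valid for every architecture go back to Kawakami and were recently generalized [8], but they describe static networks one frequency at a time. These works leave open how little loss an interface can add when the circuit and the waveform are both free.

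Here, we determine that minimum and give a circuit that reaches it. Suppose that each tunable element has energy loss rate $\gamma$ and a frequency that can be tuned over an interval of width $D$. Let $\kappa_{\min}$ be the infimum of the added loss over all interfaces that deliver a fraction $\eta\ge1-\epsilon$ of the stored energy to a transmission line within a time $T$ of the request. For all $\gamma,T>0$ and $0<\epsilon<1$, we prove that

$$
\lim_{D\to\infty}\frac{D^2\kappa_{\min}}{\gamma}=g_*^2 , \tag{1}
$$

where $g_*$ is the unique solution of $\eta_*(g)=1-\epsilon$, and

$$
\eta_*(g)=\frac{g^2}{\Omega^2}\,e^{-\gamma t_1/2}\sin^2(\Omega t_1)\,\big(1+\gamma\tau+g^2\tau^2\big). \tag{2}
$$

In this expression, $\Omega^2=g^2-\gamma^2/16$ and $\tau=T-t_1$. The time $t_1$ is the first solution in $(0,T]$ of

$$
\Omega\cot\Omega t_1=\tfrac34\gamma+g^2(T-t_1), \tag{3}
$$

with $t_1=T$ if there is none.

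The interfaces covered by this result have any finite number of modes, whose amplitudes $\psi$ obey

$$
\dot\psi=-\Big[iH+iB^\dagger v(t)B+\tfrac{\gamma}{2}B^\dagger B+\tfrac12L^\dagger L+\tfrac12M^\dagger M\Big]\psi . \tag{4}
$$

The Hermitian matrix $H$ is arbitrary. The vector $B\psi$ lists the amplitudes in the tunable elements, so $\|B\|\le1$. The outgoing field is $L\psi$, and $M$ describes any other loss. The control $v(t)$ is Hermitian, vanishes during storage, and satisfies $\|v\|\le D$. The stored state is a normalized eigenmode of the $v=0$ network, with energy decay rate $\kappa$, and the efficiency is $\eta=\int_0^T\|L\psi\|^2dt$. This class includes Purcell filters, cascaded switches, lossless auxiliary resonators, and frequency conversion without gain. We omit the loss $\kappa_0$ of the bare cavity. Restoring it as a uniform damping adds $\kappa_0$ to the storage loss and lowers $\eta$ by at most $\kappa_0T$.

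The circuit that reaches the minimum is a Wheatstone bridge in which each arm is a SQUID array shunted by a capacitor, so that the arm resonates at the cavity frequency. Such a ring has three modes [9], with arm amplitudes

$$
X=\tfrac12(1,1,-1,-1),\quad Y=\tfrac12(1,-1,-1,1),\quad Z=\tfrac12(1,-1,1,-1).
$$

As in Ref. 1, a loop antenna is connected across one diagonal and the output port across the other. The antenna couples the cavity to $X$ at rate $g$, and the port damps $Y$ at rate $K$. We take their static frequency shifts to be compensated. Two gradiometric bias lines detune the four arms by

$$
J(1,-1,1,-1)+u(1,-1,-1,1).
$$

The first pattern is the usual one and couples $X$ to $Y$. The second couples $X$ to the quadrupole mode $Z$. All other matrix elements vanish. With $\Gamma=\gamma+K$ and a suitable choice of phases, the cavity amplitude $a$ and the bridge amplitudes obey

$$
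\begin{aligned}
\dot a&=-gx, & \dot x&=ga-uz-Jy-\tfrac{\gamma}{2}x,\\
\dot z&=ux-\tfrac{\gamma}{2}z,\qquad & \dot y&=Jx-\tfrac{\Gamma}{2}y .
\end{aligned} \tag{5}
$$

Because these equations are real, the output $\sqrt K\,y$ has no chirp at any bias. We store at $u=u_0\equiv D-\Gamma/8$ and $J=\Gamma/8$, and release at $u=0$ and $0\le J\le\Gamma/4$. For $D\ge\Gamma/4$, this gives $u+J\in[0,D]$ and $u-J\in[-\Gamma/4,D-\Gamma/4]$. Each arm therefore needs a tuning interval of width $D$, with the intervals offset from each other by design.

In the off mode, the cavity and $Z$ drive $X$ with opposite signs and leave it almost empty, as in electromagnetically induced transparency [10]. Substituting a solution proportional to $e^{-\kappa t/2}$ into Eq. (5) gives

$$
x=\frac{\kappa a}{2g},\qquad z=\frac{2u_0x}{\gamma-\kappa},\qquad y=\frac{2Jx}{\Gamma-\kappa},
$$

$$
\frac{g^2}{\kappa}=\frac{\gamma-\kappa}{4}+\frac{u_0^2}{\gamma-\kappa}+\frac{J^2}{\Gamma-\kappa}.
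$$

The left side diverges at $\kappa=0$ and the right side at $\kappa=\gamma$, so there is a root between them. It satisfies

$$
\kappa<\gamma g^2/u_0^2 . \tag{6}
$$

This rate includes the residual coupling to the line. The fraction $p$ of the stored energy that resides in the bridge is at most $\kappa/\gamma$.

In the on mode, the release has three steps. The *swap* holds $J=0$ until $t_1$, so that $X$ fills as quickly as it can. The *clamp* varies $J(t)$ to keep $x$ constant. The cavity amplitude falls by $g\int x\,dt$ while $X$ absorbs $\gamma\int x^2dt$, so a constant $x$ empties the cavity with the least absorption. The *dump* sets $J=K/4$ briefly at the end and emits the energy left in $X$. Similar three-step optima occur in lossy Raman transfer [11]. The efficiency of this sequence approaches Eq. (2), and no other network or waveform does better as $D\to\infty$ (see supplementary material). At every finite $D$, all networks also satisfy

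$$
\kappa T\ \ge\ \frac{1-\epsilon}{1+\epsilon D^2/\gamma^2}. \tag{7}
$$

Equation (7) is a continuous-time application of the overlap argument of Mitchison, Massar, and Pironio [12], whose static form appears in Ref. 8. It ignores the time needed to fill the tunable elements. Including that constraint is what makes Eq. (1) sharp for all $\gamma T$ and $\epsilon$.

To compare with existing designs, we consider the standard description of the interfaces in Refs. 1, 3, and 4. The cavity exchanges energy with one buffer mode of fixed linewidth, at a rate of at most $\xi D\sqrt{\kappa/\gamma}$. Here $\xi=1$ if the full tuning range is used, and $\xi=1/2$ for a bridge balanced at the center of its range. For any buffer linewidth, any coupling and detuning waveforms, and $\epsilon\le1/2$, such a design has

$$
\kappa\ \ge\ \frac{\gamma}{\xi^2D^2T^2}\left(\frac{m\gamma T}{4\epsilon}-\frac{m^2}{4}\right),\qquad m-\ln m=1+\ln\frac{1-\epsilon}{\epsilon}, \tag{8}
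$$

with $m\ge1$. As $\epsilon\to0$ at fixed $\gamma T$, we have $m\sim\ln(1/\epsilon)$ and $g_*^2\sim\gamma/(\epsilon T)$. At large tuning range, the three-mode bridge therefore adds less loss than all of these designs by a factor that grows at least as $\ln(1/\epsilon)/(4\xi^2)$.

We next evaluate the design at a finite tuning range. The measured rates of Ref. 1 do not determine $D$ and $\gamma$ separately, so the following values are illustrative. In the single-buffer description with linewidth $\Gamma_s$ and $\xi=1/2$, the ratio of release rate to added loss is $D^2/(\gamma\Gamma_s)$. We assume $D/2\pi=\Gamma_s/2\pi=1$ GHz and attribute all of the measured added loss to the bridge. The measured ratio then gives $\gamma/2\pi=0.65$ MHz. That device needs at least 374 ns to release 99% of its energy.

With the same elements, we choose $T=370$ ns, $g=3.70\times10^7\ \mathrm{s^{-1}}$, and $K/2\pi=650$ MHz. The waveform in the supplementary material then gives $\eta>99\%$, and Eq. (6) gives $\kappa/2\pi<27$ Hz. For the same task, Eq. (8) requires more than 131 Hz of an optimized balanced bridge, and more than 32 Hz of any single-buffer design. Most of the gain in this example thus comes from matching the output damping to the allowed error and from using the full tuning range. The clamp is what takes the loss below the single-buffer limit. Equation (7) requires at least 17.9 Hz of any network, so the design is within a factor of 1.5 of optimal.

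These figures assume instantaneous control edges. As an estimate outside the proof, consider a linear ramp of $u$ over a time $t_s$, with $J=0$, $a\simeq1$, and loss neglected. Then $\zeta=x+iz$ obeys $\dot\zeta=g+iu\zeta$, and the resulting Fresnel integral leaves an energy of about $\pi g^2t_s/(4u_0)$ in $Z$. This is $6\times10^{-4}$ for the 3.2 ns edges of Ref. 1.

Finally, the smaller participation reduces the inherited nonlinearity. To first order in the arm anharmonicity $\alpha$, the cavity self-Kerr is $\alpha\sum_jp_j^2$, where $p_j$ is the participation of arm $j$. In both bridges $p_j\simeq p/4$. For equal $\alpha$, reducing $p$ from $2.0\times10^{-3}$ to $4.1\times10^{-5}$ lowers the off-mode self-Kerr from 0.04 Hz/photon to about $2\times10^{-5}$ Hz/photon.

**Table I.** Measured and predicted performance. The predictions use the assumed element parameters above. The release rate of the three-mode bridge is defined as $\ln(100)/(2\pi T)$.

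| | Ref. 1 (from measured data) | Three-mode bridge (predicted) |
|---|---|---|
| added loss, including residual coupling | 1.28 kHz | < 27 Hz |
| time to release 99% | ≥ 374 ns | 370 ns |
| release rate | 1.96 MHz | 1.98 MHz |
| release rate / added loss | $1.5\times10^3$ | $>7\times10^4$ |
| on/off ratio with a 0.45 kHz cavity | 1130 | > 4100 |
| self-Kerr magnitude (Hz/photon) | 0.04 | $\approx2\times10^{-5}$ |

In conclusion, we have found the least loss that a passive linear interface of large tuning range must add to a cavity, and shown that one bridge reaches it. The design has not been built or simulated. The model uses the rotating-wave approximation and a loss rate independent of bias and frequency. Loss caused directly by the substrate inside the cavity would not be reduced. A fabricated bridge would also need a static trim to keep stray $Y$–$Z$ coupling well below $\sqrt{\gamma\Gamma}/2$, about 10 MHz in the example. Within the model, any substantial further reduction requires better tunable elements.

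The supplementary material below contains the proofs of Eqs. (1), (2), (7), and (8), and the release waveform.

## References

1. Z. Zhao, E. Gurra, E. I. Rosenthal, L. R. Vale, G. C. Hilton, and K. W. Lehnert, arXiv:2304.06162.
2. Y. Yin *et al.*, Phys. Rev. Lett. **110**, 107001 (2013).
3. M. Pierre *et al.*, Appl. Phys. Lett. **104**, 232604 (2014).
4. E. Flurin *et al.*, Phys. Rev. Lett. **114**, 090503 (2015); W. Pfaff *et al.*, Nat. Phys. **13**, 882 (2017).
5. Z. Zhao, E. Gurra, M. R. Vissers, and K. W. Lehnert, arXiv:2603.06472; C. Ding *et al.*, arXiv:2610.27137.
6. I. Pietikäinen *et al.*, arXiv:2403.02278.
7. W. J. Hughes, J. F. Goodwin, and P. Horak, arXiv:2403.10355; L. Greggio *et al.*, arXiv:2506.06107.
8. S. Kawakami, IEEE Trans. Circuit Theory **12** (1965); A. Nadarloo and M. Gholami Ahangaran, arXiv:2612.01536.
9. N. Bergeal *et al.*, Nat. Phys. **6**, 296 (2010). For the bridge as a switch, see B. Chapman *et al.*, Appl. Phys. Lett. **108**, 222602 (2016).
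10. M. Fleischhauer, A. Imamoglu, and J. P. Marangos, Rev. Mod. Phys. **77**, 633 (2005).
11. D. Stefanatos and E. Paspalakis, arXiv:2112.13620.
12. G. Mitchison and S. Massar, arXiv:quant-ph/0003140; S. Massar, G. Mitchison, and S. Pironio, arXiv:quant-ph/0102116.

---

# Supplementary material

## S1. Optimal amplitude in the tunable elements

Both directions of Eq. (1) reduce to one problem. For a measurable $b\ge0$, define $c(t)=1-g\int_0^tb$ and $c_+=\max(c,0)$. We minimize

$$
E[b]=c_+(T)^2+\gamma\int_0^Tb^2
$$

subject to

$$
c_+(t)^2+b(t)^2+\gamma\int_0^tb^2\le1\quad\text{for almost every }t. \tag{S1}
$$

We show that the minimum is $1-\eta_*(g)$.

*The candidate.* The free swap obeys $\dot c_f=-gb_f$ and $\dot b_f=gc_f-\gamma b_f/2$, so that

$$
b_f=\frac g\Omega e^{-\gamma t/4}\sin\Omega t,\qquad c_f=e^{-\gamma t/4}\Big(\cos\Omega t+\frac{\gamma}{4\Omega}\sin\Omega t\Big).
$$

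These expressions are continued analytically for $g\le\gamma/4$. They satisfy (S1) with equality while $c_f\ge0$.

Put $\rho=gc_f/b_f$ and $F=\rho-\gamma-g^2(T-t)$. Then $F(0^+)=+\infty$, and Eq. (3) reads $F(t_1)=0$. On $(0,t_1]$ we have $F\ge0$ and hence $\rho\ge\gamma$. It follows that $b_f$ is increasing there, and that $\dot F=-\rho(\rho-\gamma/2)<0$.

Let $b_*=b_f$ on $[0,t_1]$ and $b_*=b_1\equiv b_f(t_1)$ afterwards, and let $c_*$ be the corresponding $c$. By the definition of $t_1$,

$$
gc_*(T)\ge\gamma b_1,\quad\text{with equality if }t_1<T. \tag{S2}
$$

After $t_1$, the left side of (S1) has derivative $b_1(\gamma b_1-2gc_*)<0$, so $b_*$ is feasible. Equality in (S1) at $t_1$ gives

$$
1-E[b_*]=c_*(t_1)^2+b_1^2-c_*(T)^2-\gamma b_1^2\tau=b_1^2(1+\gamma\tau+g^2\tau^2),
$$

where we used $c_*(t_1)=c_*(T)+gb_1\tau$ and (S2). This is Eq. (2).

*Optimality.* Let $b$ be feasible, and put $\delta=b-b_*$ and $I(t)=\int_0^t\delta_+$. For $t\le t_1$, subtract the equality for $b_*$ from (S1), and bound each convex term below by its tangent. This gives

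$$
b_*(t)\delta(t)\le\int_0^t\big[gc_*(t)-\gamma b_*(s)\big]\delta(s)\,ds\le gc_*(t)I(t).
$$

The second inequality holds because the bracket lies between $0$ and $gc_*(t)$. Since $gc_*=\dot b_*+\gamma b_*/2$, the function $Ie^{-\gamma t/2}/b_*$ is nonincreasing.

Constraint (S1) also gives $b\le1$, and then $b^2\le1-c_+^2\le2gt$. Hence $I=O(t^{3/2})$, while $b_*\sim gt$, and the nonincreasing function starts from zero. It follows that $\delta\le0$ almost everywhere on $[0,t_1]$. Convexity now yields

$$
E[b]-E[b_*]\ge2\int_0^T\big[\gamma b_*(t)-gc_*(T)\big]\delta(t)\,dt\ge0,
$$

because by (S2) the bracket is nonpositive before $t_1$ and zero afterwards.

*Dependence on $g$.* If $b$ is feasible for $g$, then $(g/g')b$ is feasible for $g'>g$, with the same $c$ and less absorption. Thus $\eta_*$ is strictly increasing. It is continuous because the root of $F$ is simple. It tends to zero with $g$, because $c(T)\ge1-gT$.

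As $g\to\infty$, we have $t_1<\pi/\Omega\to0$ and $b_1=gc_f(t_1)/(\gamma+g^2\tau)\to0$. Equality in (S1) then gives $c_f(t_1)\to1$, so $b_1\sim1/(gT)$ and $1-\eta_*\sim\gamma/(g^2T)$. Hence $g_*$ exists and is unique, and $g_*^2\sim\gamma/(\epsilon T)$ as $\epsilon\to0$.

## S2. Lower bounds for arbitrary networks

Let $\psi_0(t)$ and $\psi(t)$ solve Eq. (4) from the same stored state, without and with the control. Define their overlap, including the fields that have left through $L$ and $M$:

$$
O(t)=\langle\psi_0,\psi\rangle+\int_0^t\big(\langle L\psi_0,L\psi\rangle+\langle M\psi_0,M\psi\rangle\big)\,dt'.
$$

Then $O(0)=1$, and Eq. (4) gives

$$
\dot O=-\langle B\psi_0,(\gamma+iv)B\psi\rangle,\qquad\|\gamma+iv\|\le\gamma\Lambda, \tag{S3}
$$

where $\Lambda^2=1+q^2$ and $q=D/\gamma$.

*Proof of Eq. (7).* At time $T$, denote the remaining, emitted, and absorbed energies by $(r_0,\eta_0,A_0)$ without the control and $(r,\eta,A)$ with it. Absorption includes the channel $M$, and each triple sums to one. Integrating (S3) and applying the Cauchy–Schwarz inequality gives

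$$
1\le\sqrt{r_0r}+\sqrt{\eta_0\eta}+\Lambda\sqrt{A_0A}\le\sqrt{r_0+\Lambda^2(\eta_0+A_0)}\ \sqrt{r+\eta/\Lambda^2+A}.
$$

This is equivalent to $[1+q^2(1-r_0)][1+q^2(1-\eta)]\ge1+q^2$. Substituting $1-r_0\le\kappa T$ and $1-\eta\le\epsilon$ gives Eq. (7).

*Lower bound in Eq. (1).* Put $b=\|B\psi\|\le1$. Energy balance for the stored eigenmode gives $\|B\psi_0\|^2\le\kappa/\gamma$. By (S3),

$$
|O(t)|\ge1-g\int_0^tb=c(t)\quad\text{whenever}\quad g^2\ge\kappa(\gamma^2+D^2)/\gamma .
$$

To bound $O$ from above, write $\langle\psi_0,\psi\rangle=\langle S\psi_0,S\psi\rangle+\langle B\psi_0,B\psi\rangle$, with $S=(1-B^\dagger B)^{1/2}$. Energy conservation and Cauchy–Schwarz give

$$
|O(t)|\le\Big(1-b(t)^2-\gamma\int_0^tb^2\Big)^{1/2}+\sqrt{\kappa/\gamma}.
$$

Separating the $L$ term instead, and using $\eta_0\le\kappa T$, gives

$$
|O(T)|\le\Big(1-\eta-\gamma\int_0^Tb^2\Big)^{1/2}+\sqrt{\kappa T}.
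$$

Combining these bounds,

$$
\begin{aligned}
\big(c(t)-\sqrt{\kappa/\gamma}\big)_+^2+b(t)^2+\gamma\int_0^tb^2&\le1,\\
\big(c(T)-\sqrt{\kappa T}\big)_+^2+\gamma\int_0^Tb^2&\le\epsilon .
\end{aligned} \tag{S4}
$$

Suppose that a sequence of networks has $D_n\to\infty$, $\eta_n\ge1-\epsilon$, and $\limsup D_n^2\kappa_n/\gamma<g^2$ for some $g<g_*$. Their numbers of modes may differ. Then $\kappa_n\to0$, and (S4) holds with this $g$ for large $n$.

Since $0\le b_n\le1$, a subsequence converges weakly in $L^2(0,T)$ to some $b\ge0$, and $c_n\to c$ uniformly. Integrate the first line of (S4) against any bounded nonnegative function. Weak lower semicontinuity of the quadratic terms shows that $b$ satisfies (S1). The second line gives $E[b]\le\epsilon$. However, Sec. S1 gives $E[b]\ge1-\eta_*(g)>\epsilon$. This contradiction proves $\liminf D^2\kappa_{\min}/\gamma\ge g_*^2$.

## S3. Release waveform

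We construct an exact solution of Eq. (5) with bounded $J$. As in Ref. 7, we prescribe a trajectory and solve for the control. At $u=0$, the mode $Z$ decouples. We first start from $(a,x,y)=(1,0,0)$, and then correct for the true stored state. Choose a clamp level $\beta$, a number $\theta\in[\tfrac12,1)$, a dump duration $t_d$, and $K\ge\gamma$ such that

$$
\Gamma\theta(1-\theta)\beta\ge2g. \tag{S5}
$$

*Swap.* Keep $J=0$ until the time $t_a$ at which $x=b_f$ first equals $\theta\beta$. Let its slope there be $\sigma$, with $0<\sigma\le g$.

*Clamp.* For $s=t-t_a\ge0$, prescribe

$$
x=\beta[\theta(1-f)+f],\qquad f=1-e^{-\nu s},\qquad\nu=\frac{\sigma}{(1-\theta)\beta}.
$$

Equation (5) is then solved by

$$
a=a(t_a)-g\int_0^sx,\qquad y^2=2\int_0^se^{-\Gamma(s-s')}x\,w\,ds',\qquad J=\frac wy,
$$

where $w=ga-\gamma x/2-\dot x$. Direct substitution gives $w=Wf$, with

$$
W(s)=\sigma-\tfrac12\gamma(1-\theta)\beta-\frac{g^2}{f}\int_0^sx .
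$$

Since $x$ increases and $f$ is concave, $W$ decreases, and $W\le g$. It is therefore enough that $w>0$ at the end of the clamp, $t=T-t_d$, for $w$ and $y$ to be positive throughout.

Condition (S5) gives $2\nu\le\Gamma\theta$, and so

$$
\frac{d f^2}{ds}+\Gamma f^2=f\,[2\nu(1-f)+\Gamma f]\le\frac{\Gamma}{\beta}\,xf .
$$

Inserting this into the integral for $y^2$, and using $W(s')\ge W(s)$, gives $y^2\ge2\beta Wf^2/\Gamma$. Hence

$$
J^2\le\frac{\Gamma g}{2\beta}\le\frac{\Gamma^2}{16},
$$

which is the allowed range. Also $y^2\le2\beta g/\Gamma\le\beta^2/4$, so the clamp ends with $0\le y\le x\le\beta$. Denote the cavity amplitude at that time by $a_d>0$.

*Dump.* Set $J=k\equiv K/4$ and restart $s$ at zero. If $g$ were zero, $a$ would stay at $a_d$, and the solution would be

$$
(x,y)=e^{-(k+\gamma/2)s}\big[(x_0,y_0)+ks\,(x_0-y_0)(1,1)\big].
$$

It satisfies $0\le y\le x\le\beta(1+ks)e^{-ks}$, so $\int x\,ds\le8\beta/K$. The true propagator is a contraction. By Duhamel's formula, restoring $g$ changes the state by a vector of norm at most

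$$
d=g\,(a_dt_d+8\beta/K).
$$

The norm remaining at $T$ is therefore at most

$$
R=a_d+\sqrt2\,\beta(1+kt_d)e^{-kt_d}+d .
$$

*Error budget.* The energy absorbed in $Y$ is $\gamma/K$ times the emitted energy. The true stored state has $a^2=1-p$, with $p<g^2/u_0^2$, and $0\le y\le x<\gamma g/(2u_0^2)$. By linearity and the triangle inequality for the output field, starting from this state lowers $\eta$ by at most $p+2\sqrt2\,x(0)$. Altogether,

$$
1-\eta\le\gamma\int_0^{T-t_d}x^2dt+\gamma(\beta+d)^2t_d+\frac\gamma K+R^2+\frac{g^2+\sqrt2\,\gamma g}{u_0^2}. \tag{S6}
$$

*Upper bound in Eq. (1).* Fix $g>g_*$ and $\beta<b_1$. Let $\theta\to1$, $K\to\infty$, and $t_d\to0$, maintaining (S5) and taking $Kt_d\to\infty$. Before the dump, $x$ tends uniformly to $\min(b_*,\beta)$. The limit of $a_d$ is therefore at least $c_*(T)\ge\gamma b_1/g$. The final slope $\dot x$ of the clamp tends to zero, so the condition $w>0$ eventually holds. Moreover, $d\to0$ and $R-a_d\to0$.

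The sum of the first four terms of (S6) thus tends to $E[\min(b_*,\beta)]$. As $\beta\to b_1$, this tends to $1-\eta_*(g)<\epsilon$. We can therefore fix $\beta$, $\theta$, $K$, and $t_d$ so that the sum is below $\epsilon$.

Now let $D\to\infty$. The last term of (S6) vanishes, and $u_0/D\to1$. Equation (6) gives $\limsup D^2\kappa_{\min}/\gamma\le g^2$ for every $g>g_*$. Together with Sec. S2, this proves Eq. (1).

*The finite example.* Use the parameters of the main text, with $\beta=0.074$, $\theta=1/2$, and $t_d=6$ ns. Condition (S5) reads $7.56\times10^7\ge7.40\times10^7\ \mathrm{s^{-1}}$. The formulas above give $t_a=1.001$ ns, $a(t_a)=0.99931$, $1/\nu=1.003$ ns, and $a_d=0.0068$. At the end of the clamp, $w=1.0\times10^5\ \mathrm{s^{-1}}>0$. We also find $d<0.0069$ and $R<0.0154$. Using $x\le\beta$ in (S6),

$$
1-\eta<(8.15+0.17+1.00+0.24+0.05)\times10^{-3}<10^{-2}.
$$

With $u_0/2\pi=918.7$ MHz, Eq. (6) gives $\kappa/2\pi<26.8$ Hz.

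## S4. Limit for a single fixed-linewidth buffer

Let the cavity amplitude $a$ couple to an initially empty buffer amplitude $x$, whose total linewidth is $\Gamma$ and internal loss is $\gamma$. The coupling and the detunings may vary arbitrarily in time, with the coupling bounded in magnitude by $g=\xi D\sqrt{\kappa/\gamma}$. The buffer absorbs a fixed fraction of the energy that leaves the two modes, so

$$
\eta\le(1-\gamma/\Gamma)\big(1-|a(T)|^2\big).
$$

Reaching $\eta\ge1-\epsilon$ requires $\chi\equiv\gamma/(\epsilon\Gamma)\le1$.

Suppose first that $g\le\Gamma/4$, and let $\lambda\le\Gamma/4$ solve $\lambda(\Gamma/2-\lambda)=g^2$. The ratio $r=|x/a|$ starts at zero and obeys $\dot r\le g(1+r^2)-\Gamma r/2$. It cannot cross the smaller root of the right side, which is $\lambda/g$. Thus $|a(T)|\ge e^{-\lambda T}$. The efficiency requirement then gives

$$
2\lambda T\ge\ln\frac{1-\epsilon}{\epsilon}-\ln(1-\chi)\ge m\chi .
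$$

The last step uses the tangent inequality $-\ln(1-\chi)\ge\ln m+1-m(1-\chi)$ and the definition of $m$.

Put $\lambda'=m\chi/(2T)$. Since $\lambda'\le\lambda\le\Gamma/4$, we obtain $g^2\ge\lambda'(\Gamma/2-\lambda')$. If instead $g>\Gamma/4$, the same inequality holds because its right side never exceeds $\Gamma^2/16$. In both cases,

$$
g^2\ge\frac{m\gamma}{4\epsilon T}-\frac{m^2}{4T^2},
$$

which is Eq. (8).
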